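\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{corollary}[proposition]{Corollary}

\def\kk{{\mathbf k}}
\def\La{\Lambda}
\def\Ga{\Gamma}
\def\Si{\Sigma}
\def\rd{{\mathfrak r}}
\def\PP{{\mathbb P}}
\def\bR{{\mathbf R}}
\def\cB{{\mathcal B}}
\def\cC{{\mathcal C}}
\def\cD{{\mathcal D}}
\def\cE{{\mathcal E}}
\def\cF{{\mathcal F}}
\def\cH{{\mathcal H}}
\def\cL{{\mathcal L}}
\def\cN{{\mathcal N}}
\def\cO{{\mathcal O}}
\def\cT{{\mathcal T}}
\def\cU{{\mathcal U}}
\def\cV{{\mathcal V}}
\def\Hom{\operatorname{Hom}}
\def\End{\operatorname{End}}
\def\Ext{\operatorname{Ext}}
\def\RHom{\operatorname{\mathbf RHom}}
\def\REnd{\operatorname{\mathbf REnd}}
\def\Perf{\operatorname{Perf}}
\def\Br{\operatorname{Br}}
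\def\rk{\operatorname{rk}}
\def\Spec{\operatorname{Spec}}
\def\id{\operatorname{id}}
\def\Lot{\otimes^{\mathbf L}}
\def\wt{\widetilde}
\def\wh{\widehat}

\title[Geometric realizations over arbitrary fields]{Quasi-separable algebras and geometric realizations of finite dimensional algebras over arbitrary fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine which finite dimensional algebras $\La$ over an arbitrary field are endomorphism algebras of vector bundles without higher self-extensions on smooth projective schemes. The condition is that the diagonal bimodule can be built by shifts and cones from projective bimodules over the semisimple quotient $S$ of $\La$. It is necessary even for a realization by a perfect complex on a smooth proper scheme, and it is sufficient for a realization by a vector bundle on a twisted form of a tower of projective bundles. If $S$ is separable, the condition holds and the bundle can be chosen of rank $\dim\La$. Over perfect fields this confirms an expectation of Orlov, who treated the case $S=\kk\times\cdots\times\kk$. Separability is not necessary: if $a$ is not a $p$-th power in a field $\kk$ of characteristic $p$, then $\kk[t]/(t^p-a)^n$ has a realization if and only if $p$ divides $n$.
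\end{abstract}

\maketitle

\section*{Introduction}

A finite dimensional algebra $\La$ over a field $\kk$ can be viewed as a proper noncommutative scheme, with the differential graded (DG) category $\Perf\La$ in the role of the space. To compare it with commutative geometry, one looks for a geometric realization, that is, for a full embedding of $\Perf\La$ into the category of perfect complexes on a smooth projective scheme $X$. This amounts to finding a perfect complex $E$ on $X$ such that
\begin{equation}\label{real}
\End(E)\cong\La\qquad\text{and}\qquad \Hom(E,E[i])=0\quad\text{for all } i\ne0.
\end{equation}
The most concrete realizations are those in which $E$ is a vector bundle and $X$ has a simple structure.

Let $\rd$ be the radical of $\La$ and let $S=\La/\rd$. Orlov proved in \cite[Th.~5.3]{O1} that a complex satisfying (\ref{real}) exists when $S$ is separable over $\kk$. He found realizations by vector bundles first for directed quiver algebras \cite{O2}, and then for all algebras with $S\cong\kk\times\cdots\times\kk$ \cite[Th.~5.7]{O3}. In the latter theorem $X$ is a tower of projective bundles, and each projective module $P$ goes to a bundle of rank $\dim_\kk P$. The paper \cite{O3} ends with the expectation that the same is true for every finite dimensional algebra, provided that twisted forms of towers are allowed. Later the existence theorem of \cite{O1} was extended to finite dimensional DG algebras \cite{O4} and to proper connective DG algebras \cite{RS}. These extensions produce complexes rather than bundles, and they concern algebras with separable semisimple part.

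Some restriction is needed over an imperfect field, since an inseparable field extension has no realization. One might guess that separability of $S$ is the exact condition. We show that it is not, and we find the exact one. We call $\La$ \emph{quasi-separable} if the bimodule $\La$ can be obtained from finitely generated projective $S$-bimodules by finitely many shifts and cones, without passing to direct summands (Definition \ref{def_qs}).

Our main result, Theorem \ref{main}, says that over any field three properties are equivalent: the algebra $\La$ is quasi-separable; condition (\ref{real}) holds for a perfect complex on a smooth proper scheme; condition (\ref{real}) holds for a vector bundle on a twisted form of a tower of projective bundles. If $S$ is separable, these properties hold, and we also obtain the equality of ranks and dimensions. Thus the expectation of \cite{O3} is true in full for all such algebras, and in particular for all algebras over a perfect field.

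The algebras $\kk[t]/(t^p-a)^n$, where $p=\operatorname{char}\kk$ and $a\notin\kk^p$, show what happens beyond this case. They all have the same inseparable residue field, and they have a realization exactly when $p$ divides $n$. For them the rank of a realizing bundle on a twisted tower is always greater than the dimension of the algebra (Proposition \ref{rank_fails}), so the assertion about ranks cannot be extended to all quasi-separable algebras. We do not determine the least possible rank in the inseparable case.

The geometric constructions are given in Section \ref{sec_geom}. The first adapts the inductive step of \cite{O2,O3} to separable algebras, using Severi--Brauer schemes in the spirit of \cite{O1,O4}. The second turns any complex on a twisted tower that satisfies (\ref{real}) into a vector bundle by mutations. In the separable case the first construction can be applied to the Auslander algebra of $\La$, as in \cite{O3}.

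In the inseparable case the Auslander algebra is not smooth, and we work instead with the bounded derived category of finite dimensional $\La$-modules. In Section \ref{sec_qs} we prove that for a quasi-separable algebra this category is of finite type in the sense of To\"en and Vaqui\'e \cite{TV}, and that the class of its diagonal comes from a separable algebra. The smoothness part of the argument follows Elagin, Lunts and Schn\"urer \cite{ELS}, who treated separable $S$. We then use a form of Efimov's theorem on the Wall finiteness obstruction for DG categories \cite{Ef2}; the version we need is proved in Section \ref{sec_ft}. The main theorem is deduced in Section \ref{sec_main}.

\section{Preliminaries on differential graded categories and twisted towers}

\subsection{Smoothness, quotients, and dense subcategories}
Throughout, $\kk$ is an arbitrary field with separable closure $\kk^s$. Unmarked tensor products and dimensions are over $\kk$, and $V^*$ is the dual of a vector space $V$. Modules are right modules, and $B^e=B^{\circ}\otimes B$. For a noetherian algebra $B$ we write $D^b(B)$ for the bounded derived category of finitely generated modules.

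We use the same symbol for a triangulated category and for its natural DG enhancement, and functors between such categories are quasi-functors. Tensor products, quotients and filtered homotopy colimits of small DG categories are taken up to Morita equivalence, so they are pretriangulated and idempotent complete. In particular, $\cB^\circ\otimes\cT$ is the category of perfect $\cB$-$\cT$-bimodules. A category is \emph{smooth} if its diagonal bimodule is perfect. We shall use the following standard facts; see \cite{Ke,TV,Ef1} for the first two.

\begin{itemize}
\item[(F1)] Functors $\cB\to\cT$ are the bimodules whose values on objects of $\cB$ are perfect $\cT$-modules. If $\cB$ is smooth, these bimodules belong to $\cB^\circ\otimes\cT$. In particular, a module over a smooth category is perfect if its values have finite dimensional total cohomology. Tensor products commute with filtered colimits, and objects and isomorphisms in a filtered colimit come from one of its terms.
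\item[(F2)] If $q\colon\cC\to\cB$ is a quotient, then restriction of modules along $q$ is fully faithful on derived categories. The functor $q^\circ\otimes q$ is also a quotient, and it takes the diagonal to the diagonal. Hence quotients of smooth categories are smooth.
\item[(F3)] A strictly full triangulated subcategory $\cT'\subset\cT$ is \emph{dense} if every object of $\cT$ is a direct summand of an object of $\cT'$. In this case an object of $\cT$ lies in $\cT'$ if and only if its class lies in the image of $K_0(\cT')\to K_0(\cT)$ \cite{Th}. The essential image of a quotient functor is such a subcategory \cite{Ne}.
\end{itemize}

A finite dimensional algebra is \emph{separable} if it becomes a product of matrix algebras over $\kk^s$. In a semi-orthogonal decomposition $\langle\cC_1,\dots,\cC_n\rangle$ there are no morphisms from $\cC_j$ to $\cC_i$ for $j>i$.

\begin{definition}
A DG category is of {\sf separable type} if it is proper and has a semi-orthogonal decomposition whose components have the form $\Perf A$ with $A$ separable.
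\end{definition}

Such a category is an iterated gluing of smooth categories via perfect bimodules. Hence it is smooth, and it is admissible in any proper category that contains it (see \cite[\S3]{O1}).

\subsection{Twisted towers}

\begin{definition}
A morphism $p\colon X\to Y$ of projective $\kk$-schemes is a {\sf twisted tower} if over $\kk^s$ it is a composition of projectivizations of vector bundles. A scheme $X$ is a twisted tower if the morphism $X\to\Spec\kk$ is one.
\end{definition}

For such a morphism $\bR p_*\cO_X\cong\cO_Y$, so $p^*$ is fully faithful. We often omit $p^*$ from the notation. A twisted tower $X$ is smooth and geometrically integral, and over $\kk^s$ it has a full exceptional collection. An \emph{$A$-bundle} is a vector bundle with a left action of a $\kk$-algebra $A$.

\section{Gluing of separable algebras and realizations by vector bundles}\label{sec_geom}

\subsection{Geometric realizations of gluings}
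We begin by replacing a complex with a bundle that corepresents the same functor.

\begin{lemma}\label{replace}
Let $Y$ be a twisted tower, let $A$ be a separable algebra, and let $K$ be a bounded complex of $A$-bundles on $Y$ in degrees $\le0$. Then on some $Y'=Y\times(\PP^1)^m$ there are an $A$-bundle $\cF$ and a morphism $\cF\to K$ in the derived category of $A\otimes\cO_{Y'}$-modules such that
\begin{itemize}
\item[1)] the map $\cF\to\cH^0(K)$ is surjective;
\item[2)] the map $\RHom(K,Q)\to\RHom(\cF,Q)$ is an isomorphism for all $Q\in\Perf Y$;
\item[3)] $\cF$ has a direct summand $A\otimes\cL^{\oplus2}$, where $\cL$ is a line bundle.
\end{itemize}
\end{lemma}

\begin{proof}
Suppose that $K$ starts in degree $a<0$. On $Y\times\PP^1$ use the embedding of bundles $\cO\to\cO(1)^{\oplus2}$ to form the complex
\[
K'=\{K^a\longrightarrow K^{a+1}\oplus K^a(1)^{\oplus2}\longrightarrow K^{a+2}\longrightarrow\cdots\},
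\]
whose differential vanishes on the new summand. The projection $K'\to K$ is surjective on $\cH^0$. Its kernel is a shift of $K^a(1)^{\oplus2}$, which is left orthogonal to $\Perf Y$. The first differential of $K'$ is an embedding of bundles, so $K'$ is quasi-isomorphic to a complex of $A$-bundles in degrees $[a+1,0]$. Repeating this step, we obtain 1) and 2). Finally, we multiply by one more $\PP^1$ and add the summand $A\otimes\cO(1)^{\oplus2}$, mapping it to $K$ by zero.
\end{proof}

Let $\cC=\langle\Perf A,\cU\rangle$ be a proper category, where $A$ is separable and $\cU$ is of separable type or zero. Write $A=\prod A_i$ with $A_i$ simple, and let $\Delta=\bigoplus\Delta_i$ be the object of $\cC$ that corresponds to $A$. Denote by $\Upsilon$ the image of $\Delta$ under the left adjoint to the inclusion $\cU\subset\cC$.

\begin{proposition}\label{step}
Let $Y$ be a twisted tower and let $G'\colon\cU\to\Perf Y$ be a fully faithful functor such that $\cH^j(G'\Upsilon)=0$ for $j>0$. Let $m_i$ be positive integers. Then there are a twisted tower $p\colon X\to Y$ and a fully faithful functor $G\colon\cC\to\Perf X$ extending $p^*G'$ such that each $G(\Delta_i)$ is a vector bundle of rank $m_i\dim A_i$.
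\end{proposition}

\begin{proof}
The composite $\Perf A\to\cC\to\cU\to\Perf Y$ is given by a complex $K$ of $A\otimes\cO_Y$-modules whose underlying object is $G'\Upsilon$. Resolve it by bundles of the form $A\otimes\cV$ and truncate far to the left. As $Y$ is smooth, this allows us to assume that $K$ is a bounded complex of $A$-bundles in degrees $\le0$. Take $Y'$ and $\cF$ from Lemma \ref{replace}.

Let $p_0\colon X_0\to Y'$ be the closed subscheme of a Grassmann bundle of $\cF$ that parametrizes the $A$-stable subbundles whose geometric fibres contain each simple module exactly once. Let $\cN_0\subset p_0^*\cF$ be the universal subbundle. Over $\kk^s$ we have $A=\prod_\sigma\End(V_\sigma)$ and $\cF=\bigoplus_\sigma V_\sigma\otimes\cF_\sigma$ with $\rk\cF_\sigma\ge2$. There $X_0$ is the fibre product over $Y'$ of the bundles of lines $\PP(\cF_\sigma)$, and $\cN_0=\bigoplus_\sigma V_\sigma\otimes\cO_\sigma(-1)$. Thus $p_0$ is a twisted tower, and the natural maps give
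\begin{equation}\label{taut}
\REnd(\cN_0)\cong A,\qquad \bR p_{0*}\cN_0=0,\qquad \bR p_{0*}\cN_0^\vee\cong\cF^\vee,
\end{equation}
as can be checked over $\kk^s$. If $A_i$ has degree $n_i$ over its centre, the summand $A_i\cN_0$ has rank $(\dim A_i)/n_i$.

Next we adjust the ranks. For $r\ge1$ let $Z_r$ be the bundle of lines in $H=\cO\oplus\cO(-1)^{\oplus r}$ over $\PP^1$, and put $\cV_r=(H/\cO_{Z_r}(-1))^\vee$. This bundle has rank $r$, and it is exceptional because its restrictions to the fibres are $\Omega_{\PP^r}(1)$. Moreover, $\RHom(\cV_r,\cO)=\bR\Gamma(\PP^1,H)=\kk$. Put
\[
X=X_0\times\prod_i Z_{m_in_i},\qquad \cN=\bigoplus_i (A_i\cN_0)\otimes\cV_{m_in_i}.
\]
The summands of $\cN$ have the required ranks. By (\ref{taut}) and the K\"unneth formula, $\REnd(\cN)\cong A$ and $\RHom(Q,\cN)=0$ for $Q\in\Perf Y$. The $A$-linear maps $\cN\to\cN_0\to\cF\to K$ induce quasi-isomorphisms of bimodules
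\[
\RHom_X(\cN,G'U)\cong\RHom_Y(K,G'U)\cong\RHom_\cC(\Delta,U),\qquad U\in\cU.
\]
Therefore $\cC$ and the subcategory of $\Perf X$ generated by $\cN$ and $p^*G'\cU$ are gluings of the same two categories via the same bimodule. By \cite[Prop.~3.8, 3.11]{O1} there is an equivalence between them that extends $p^*G'$ and takes $\Delta$ to $\cN$ compatibly with the actions of $A$.
\end{proof}

The hypothesis on $G'\Upsilon$ can always be achieved by composing the embedding of $\Perf A$ with a shift. Induction starting from $\cU=0$ and $Y=\Spec\kk$ gives the following variant of the realization theorems of \cite{O1,O4}.

\begin{corollary}\label{sep_tower}
Every category of separable type has a full embedding into $\Perf X$ for some twisted tower $X$.
\end{corollary}

\subsection{Mutations and vector bundles}

\begin{proposition}\label{straight}
Let $Y$ be a twisted tower, and let $E\in\Perf Y$ satisfy $\Hom(E,E[i])=0$ for $i\ne0$. Then there are a twisted tower $X$ and a vector bundle $\cE$ on $X$ such that $\End(\cE)\cong\End(E)$ and $\Ext^i(\cE,\cE)=0$ for $i>0$.
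\end{proposition}

\begin{proof}
After a shift, $E$ is a complex of vector bundles in degrees $[a,0]$. It suffices to shorten this interval when $a<0$. Apply Lemma \ref{replace} with $A=\kk$ to obtain a morphism $\cF\to E$ on $Y'$. Let $p\colon X\to Y'$ be the bundle of hyperplanes in $\cF\oplus\cF$, and let $\cN\subset\cF\oplus\cF$ be the universal hyperplane. On the fibres of $p$ this bundle is $\Omega(1)$. Hence it is exceptional, and
\[
\bR p_*\cN=0,\qquad \bR p_*\cN^\vee\cong(\cF\oplus\cF)^\vee.
\]
It follows that $\RHom(E,\cN)=0$ and that $\RHom(\cN,E)\cong\REnd(E)^{\oplus2}$ is concentrated in degree zero. The left mutation of $E$ through $\cN$ is therefore
\[
E'=\operatorname{Cone}\big(\Hom(\cN,E)\otimes\cN\longrightarrow E\big),
\]
and it has Tor-amplitude in $[a,0]$. Mutation is an equivalence ${}^\perp\cN\to\cN^\perp$ \cite{Bo}, so $E'$ and $E$ have the same graded endomorphism algebra.

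The two projections $\cN\to\cF$ are jointly surjective. Otherwise their images at some point would lie in a hyperplane $H$ of the fibre of $\cF$, and the fibre of $\cN$ would lie in the subspace $H\oplus H$ of codimension two. As $\cF\to\cH^0(E)$ is surjective, we get $\cH^0(E')=0$. Thus $E'$ is quasi-isomorphic to a complex of vector bundles in degrees $[a,-1]$.
\end{proof}

\section{Differential graded categories of finite type and gluing}\label{sec_ft}

\subsection{Categories of finite type}
We use the notion of finite type from \cite{TV} in the following form.

\begin{definition}
A DG category is of {\sf finite type} if it is smooth and every functor from it to a filtered colimit $\cT=\operatorname{colim}\cT_\alpha$ factors, up to isomorphism, through some $\cT_\alpha$.
\end{definition}

For example, $\Perf\kk[x_1,\dots,x_d]$ is of finite type, because the polynomial algebra has a cofibrant DG algebra resolution with finitely many generators. For $\cB=\Perf\kk$, the second part of the next lemma is the theorem of \cite{TV} that smooth and proper categories are of finite type.

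\begin{lemma}\label{ft}
Let $\cB$ be of finite type.
\begin{itemize}
\item[1)] The quotient of $\cB$ by the subcategory generated by one object is of finite type.
\item[2)] Let $\pi\colon\cB\to\cD$ be a functor that has a left adjoint and whose image classically generates $\cD$. If $\cD$ is smooth, then it is of finite type.
\end{itemize}
\end{lemma}

\begin{proof}
Part 1) follows from (F2) and from the fact that an object which vanishes in a filtered colimit vanishes in one of its terms.

For 2), take a functor $F\colon\cD\to\operatorname{colim}\cT_\alpha$. By (F1) it comes from a perfect bimodule $M\in\cD^\circ\otimes\cT_\alpha$. Let $\lambda$ be the left adjoint of $\pi$. Restriction along $\pi$ takes the representable bimodule $\RHom(d,-)\otimes t$ to $\RHom(\lambda d,-)\otimes t$. Hence the restriction $M\pi$ belongs to $\cB^\circ\otimes\cT_\alpha$. After increasing $\alpha$, the functor $F\pi$ comes from a functor $F'\colon\cB\to\cT_\alpha$. The perfect bimodules $M\pi$ and $F'$ are isomorphic in the colimit, so they are isomorphic after a further increase of $\alpha$. Now $M$ has perfect values on the image of $\pi$, and therefore on all of $\cD$. Thus $M$ is a functor $\cD\to\cT_\alpha$.
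\end{proof}

\subsection{Retracts and the class of the diagonal}
For a homomorphism $f$ of DG algebras, $f^*$ and $f_*$ denote derived extension and restriction of scalars.

\begin{lemma}\label{retract}
Let $s\colon D\to B$ and $\pi\colon B\to D$ be homomorphisms of smooth DG algebras with $\pi s=\id$, and put $\epsilon=s\pi$. There are a perfect $B$-bimodule $P$ of class
\begin{equation}\label{class}
[P]=(1\otimes\epsilon)^*[B]+(\epsilon\otimes1)^*[B]-(s\otimes s)^*[D]\in K_0(B^e)
\end{equation}
and a morphism of $B$-bimodules $\tau\colon P\to D$ such that, for all DG $D$-modules $M$ and $N$, the sequence
\[
0\longrightarrow\Ext^\bullet_D(M,N)\longrightarrow\Ext^\bullet_B(M,N)^{\oplus2}\stackrel{\delta}{\longrightarrow}\Ext^\bullet_B(M\Lot_BP,N)\longrightarrow0
\]
is exact. Here $B$ acts through $\pi$, the first map is diagonal, and $\delta(\phi,\psi)=\tau_N(\phi\otimes1)-\psi\tau_M$, where $\tau_M\colon M\Lot_BP\to M$ is induced by $\tau$.
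\end{lemma}

\begin{proof}
Let $P_1={}_\epsilon B$ and $P_2=B_\epsilon$ be the diagonal bimodule with the left, respectively right, action twisted by $\epsilon$. Let $P_0=B\Lot_DB$. These three bimodules are obtained from diagonal bimodules by extension of scalars, so they are perfect. Define maps $P_0\to P_1$ and $P_0\to P_2$ by $b\otimes b'\mapsto\epsilon(b)b'$ and $b\otimes b'\mapsto b\epsilon(b')$, and let $P$ be their homotopy pushout. It has class (\ref{class}). The maps $P_1\to D$ and $P_2\to D$ given by $\pi$ agree on $P_0$, and so define $\tau$.

Put $H_0=\Ext^\bullet_D(M,N)$ and $H=\Ext^\bullet_B(M,N)$. Since $s_*\pi_*=\id$, we have $H=H_0\oplus W$ with $W=\ker s_*$, and $\epsilon_*=\pi_*s_*$ is the projector onto $H_0$. Note that $\epsilon_*M=M$ and $\epsilon_*N=N$. The modules $M\Lot_BP_i$ for $i=0,1,2$ are $s^*M$, $\epsilon^*M$ and $M$. By adjunction, the groups $\Ext_B^\bullet(M\Lot_BP_i,N)$ are $H_0$, $H$ and $H$, and both induced maps $H\to H_0$ are $s_*$. As $s_*$ is surjective,
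\[
\Ext^\bullet_B(M\Lot_BP,N)=H\times_{H_0}H=H_0\oplus W\oplus W.
\]
The components of $\delta(\phi,\psi)$ for $P_1$ and $P_2$ are $\phi-\epsilon_*\psi$ and $\epsilon_*\phi-\psi$. Writing $\phi=(\phi_0,\phi_1)$ and $\psi=(\psi_0,\psi_1)$ in $H_0\oplus W$, we get $\delta(\phi,\psi)=(\phi_0-\psi_0,\phi_1,-\psi_1)$. This map is surjective, and its kernel is the diagonal copy of $H_0$.
\end{proof}

The next statement is a form of Efimov's theorem \cite{Ef2}. We give a proof for completeness.

\begin{proposition}\label{wall}
Let $\cD$ be of finite type, let $A$ be a separable algebra, and let $\iota\colon\Perf A\to\cD$ be a functor such that $\iota(A)$ classically generates $\cD$. Suppose that the class of the diagonal lies in the image of $K_0(A^e)\to K_0(\cD^\circ\otimes\cD)$. Then there are a category $\cC$ of separable type and a functor $\cC\to\cD$ such that restriction of modules along it is fully faithful on derived categories.
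\end{proposition}

\begin{proof}
We may assume that $\cD=\Perf D$ and that $\iota$ is induced by a homomorphism $A\to D$. Take $n\ge1$ and a finite dimensional DG $A$-subbimodule $V\subset D$ that contains $1$. Let $C_{n,V}$ be the DG category with objects $0,\dots,n$, in which
\[
\Hom(i,i)=A,\qquad \Hom(i,j)=V^{j-i}\subset D\quad(i<j),\qquad \Hom(i,j)=0\quad(i>j),
\]
the powers of $V$ being taken in $D$. The category $\Perf C_{n,V}$ is of separable type. Let $\cB_{n,V}$ be its quotient by the cones of the morphisms $1\colon i\to i+1$. These morphisms commute with $A$, so the $n+1$ functors $\Perf A\to\cB_{n,V}$ given by the objects are isomorphic. Denote any one of them by $\iota'$. The evident DG functor $C_{n,V}\to D$ induces $\pi\colon\cB_{n,V}\to\cD$ with $\pi\iota'\cong\iota$.

We claim that $\cD$ is the filtered colimit of the categories $\cB_{n,V}$. The union of the $C_{n,V}$ has objects $0,1,2,\dots$, and $\Hom(i,j)=D$ for $i<j$. The colimit of its representable modules $h^0\to h^1\to\cdots$ is the constant module $D$. This module is right orthogonal to the cones above, and the cone of $h^0\to D$ lies in the localizing subcategory that they generate. Hence the generator $h^0$ of the quotient has endomorphism algebra $\RHom(h^0,D)=D$. This proves the claim.

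Since $\cD$ is of finite type, for some $C=C_{n,V}$ and $\cB=\cB_{n,V}$ there is a functor $s\colon\cD\to\cB$ with $\pi s\cong\id$. By (F1), after enlarging $n$ and $V$ we also have $s\iota\cong\iota'$. Let $B$ be the DG endomorphism algebra of $\iota'(A)$; it is smooth by (F2). The functors $s$ and $\pi$ preserve the chosen generators, so they come from morphisms in the homotopy category of DG algebras. There $\pi s$ is an automorphism that induces the identity functor, and we replace $s$ by $s(\pi s)^{-1}$. If we choose models with $D$ cofibrant and $\pi$ surjective, then $s$ can be represented by a homomorphism with $\pi s=\id$. Lemma \ref{retract} now gives $P$ and $\tau$. Its conclusion does not depend on the models, and we return to the original ones.

Let $I$ be the image of $K_0(A^e)$ in $K_0(B^e)$. The semi-orthogonal decomposition of $\Perf C$ shows that $K_0(C^e)$ is a sum of $(n+1)^2$ copies of $K_0(A^e)$, each of which has image $I$. Thus $I$ is the image of $K_0(C^e)$, and $[B]\in I$ by (F2). Since $s\pi\iota'\cong\iota'$, the first two terms of (\ref{class}) lie in $I$. So does the third, by the hypothesis on the diagonal and the isomorphism $s\iota\cong\iota'$. By (F3) there is a perfect $C$-bimodule $\wt P$ with $B\Lot_C\wt P\Lot_CB\cong P$. We take it to be cofibrant. Then $\tau$ is represented by a map of $C$-bimodules $\wt P\to D$.

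Let $C'$ be the triangular DG category formed by two copies of $C$ and the bimodule $\wt P$. The category $\cC=\Perf C'$ is of separable type, and the maps $C\to D$ and $\wt P\to D$ define a DG functor $C'\to D$. For DG $D$-modules $M$ and $N$ we have the usual exact triangle for modules over a triangular category:
\[
\RHom_{C'}(M,N)\longrightarrow\RHom_C(M,N)^{\oplus2}\longrightarrow\RHom_C(M\otimes_C\wt P,N).
\]
By (F2) and adjunction, its second arrow induces on cohomology the map $\delta$ of Lemma \ref{retract}. Therefore $\RHom_D(M,N)\to\RHom_{C'}(M,N)$ is an isomorphism.
\end{proof}

\section{Quasi-separable algebras and their derived categories}\label{sec_qs}

\subsection{Quasi-separable algebras}
Let $\La$ be a finite dimensional algebra with radical $\rd$, and let $S=\La/\rd$. We regard $S$-bimodules, that is, $S^e$-modules, as $\La$-bimodules. The algebra $S^e$ is Azumaya over its centre, which is a product of local artinian rings. Hence there is exactly one simple module and one indecomposable projective module over each local factor of the centre. All these projective modules are simple if and only if $S$ is separable.

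\begin{definition}\label{def_qs}
The algebra $\La$ is {\sf quasi-separable} if the bimodule $\La$ belongs to the smallest strictly full triangulated subcategory of $D^b(\La^e)$ that contains all finitely generated projective $S^e$-modules.
\end{definition}

This subcategory need not be closed under direct summands. The definition splits into a generation condition and a numerical one.

\begin{lemma}\label{ab}
The algebra $\La$ is quasi-separable if and only if the following conditions hold:
\begin{itemize}
\item[(a)] the bimodule $\La$ lies in the thick subcategory of $D^b(\La^e)$ generated by $S\otimes S$;
\item[(b)] the bimodule $\La$ has the same composition factors, counted with multiplicities, as some projective $S^e$-module.
\end{itemize}
Condition {\rm(a)} implies that $S\otimes S$ classically generates $D^b(\La^e)$.
\end{lemma}

\begin{proof}
We start with the last assertion. Let $\cT$ be the thick subcategory in (a). It contains $S\otimes M$ for every $M\in D^b(\La)$. Call a bounded above complex of bimodules $Z$ good if for every $m$ there is a morphism $Z\to T$ with $T\in\cT$ whose cone has cohomology only in degrees $\le-m$. Any morphism from $Z$ to a bounded complex factors through such a $T$ once $m$ is large. It follows that good complexes form a triangulated subcategory.

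Let $W\in D^b(\La^e)$. The functor $-\Lot_\La W$ takes $S\otimes S$ to $S\otimes(S\Lot_\La W)$, and truncation of the second factor shows that this complex is good. By (a), the complex $W=\La\Lot_\La W$ is a direct summand of a good complex $Z$. The projection $Z\to W$ factors through an object of $\cT$, so $W\in\cT$.

Thus, under (a), the subcategory in Definition \ref{def_qs} is dense. By (F3) it contains $\La$ exactly when $[\La]$ is an integral combination of classes of indecomposable projective $S^e$-modules. These modules have no composition factors in common, so the coefficients must be nonnegative. This is (b). Finally, quasi-separability clearly implies (a).
\end{proof}

\begin{proposition}\label{examples}
{\rm1)} If $S$ is separable, then $\La$ is quasi-separable. The converse holds if the homomorphism of $\kk$-algebras $\La\to S$ has a section.

{\rm2)} Let $f\in\kk[t]$ be a monic irreducible polynomial of inseparable degree $q$. The algebra $\kk[t]/(f^n)$ is quasi-separable if and only if $q$ divides $n$.
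\end{proposition}

\begin{proof}
1) If $S$ is separable, every simple $\La$-bimodule is projective over $S^e$. Conversely, let $\La$ be quasi-separable and restrict scalars along a section. Then $\La$ is perfect over $S^e$, and so is its direct summand $S$. The algebra $S^e$ is self-injective, so $S$ is projective over it. This means that $S$ is separable.

2) Put $\La=\kk[t]/(f^n)$ and $S=\kk[t]/(f)$. The bimodule $\La$ has $n$ composition factors, all isomorphic to $S$. The projective cover of $S$ over $S^e=S[x]/(f(x))$ is $S[x]/(x-t)^q$, which has length $q$. Thus (b) means that $q$ divides $n$. In view of 1), it remains to prove (a) when $n$ is divisible by $p=\operatorname{char}\kk>0$.

In $\La[x]$ consider the monic polynomials
\[
u=x-t,\qquad v=f(x)-f(t),\qquad w=f(x)^n-f(t)^n,
\]
and put $R=\La^e=\La[x]/(w)$. The polynomial $u$ divides $v$, and $v^p$ divides $w$. So $w=uc$ with $c$ divisible by $v$. The bimodule $\La=R/(u)$ has the periodic free resolution
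\[
\cdots\longrightarrow R\stackrel{u}{\longrightarrow}R\stackrel{c}{\longrightarrow}R\stackrel{u}{\longrightarrow}R.
\]
Since $v$ divides $c$, reduction of the last two terms modulo $v$ is a chain map to the complex $K=\{R/(v)\stackrel{u}{\to}R/(v)\}$. Its composition with $K\to H^0(K)=\La$ is the augmentation. Hence $\La$ is a direct summand of $K$ in $D^b(\La^e)$. The ring $R/(v)=\La[x]/(v)$ is free over $\La$, so its filtration by powers of $f(t)$ has quotients $S[x]/(f(x))=S\otimes S$. This proves (a).
\end{proof}

\subsection{Finiteness of the bounded derived category}

\begin{proposition}\label{db_ft}
Suppose that $\La$ satisfies condition {\rm(a)}, and put $\cD=D^b(\La)$.
\begin{itemize}
\item[1)] The functor $(N,M)\mapsto N^*\otimes M$ gives an equivalence $\cD^\circ\otimes\cD\cong D^b(\La^e)$. The category $\cD$ is smooth, and its diagonal corresponds to $\La^*$.
\item[2)] The category $\cD$ is of finite type.
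\end{itemize}
\end{proposition}

\begin{proof}
1) We argue as in \cite{ELS}. The functor is fully faithful by the K\"unneth formula, and its image generates $D^b(\La^e)$ by Lemma \ref{ab}. The natural quasi-isomorphisms
\[
\RHom_{\La^e}(N^*\otimes M,\La^*)\cong(M\Lot_\La N^*)^*\cong\RHom_\La(M,N)
\]
show that the diagonal bimodule is represented by $\La^*$. In particular, it is perfect.

2) We shall present $\La$ as a fibre of a family whose total space has a smooth noncommutative resolution. By Auslander's theorem \cite{Au}, there is a finite dimensional algebra $\Ga$ of finite global dimension with an idempotent $e$ such that $e\Ga e\cong\La$. Let $\kk_0$ be the prime field. The algebra $\Ga$, its radical and $e$ are defined over a finitely generated subfield $\kk_1\subset\kk$. The corresponding $\kk_1$-algebra $\Ga_1$ has finite global dimension, and its semisimple quotient $T_1$ satisfies $eT_1e\otimes_{\kk_1}\kk\cong S$.

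Choose a finitely generated $\kk_0$-algebra $O$ with fraction field $\kk_1$ and a finite $O$-subalgebra $\Ga_O\subset\Ga_1$ that contains $e$ and spans $\Ga_1$. Let $T_O$ be its image in $T_1$. After inverting a nonzero element of $O$ we may assume the following:
\begin{itemize}
\item[(i)] $O$ is smooth over $\kk_0$, and $e\Ga_Oe$ and $eT_Oe$ are free over $O$;
\item[(ii)] $T_O$ is Azumaya over its centre, this centre is smooth over $\kk_0$, and the ideal $T_OeT_O$ is a direct factor of $T_O$;
\item[(iii)] $T_O$ is perfect as a left and as a right $\Ga_O$-module.
\end{itemize}
For smoothness we use that the rings in question are reduced and that $\kk_0$ is perfect. The other properties hold over $\kk_1$ and spread out.

Let $\wt O$, $\wt\Ga$, $\wt T$ be obtained from $O$, $\Ga_O$, $T_O$ by applying $-\otimes_{\kk_0}\kk$, and put $\wt\La=e\wt\Ga e$. The kernel of $\wt\Ga^e\to\wt T^e$ is nilpotent. The noetherian ring $\wt T^e$ has finite global dimension by (ii), and it is perfect over $\wt\Ga^e$ by (iii). Hence every finitely generated $\wt\Ga^e$-module is perfect, and $\wt\Ga$ is smooth over $\kk$. In the same way, $D^b(\wt\Ga)=\Perf\wt\Ga$.

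By Noether normalization, $\wt\Ga$ is finite, and hence perfect, over a central polynomial algebra. Extension of scalars from this algebra has a left adjoint on perfect complexes, and its image contains $\wt\Ga$. By Lemma \ref{ft}, the category $D^b(\wt\Ga)$ is of finite type.

The functor $M\mapsto Me$ presents the category of finitely generated $\wt\La$-modules as a Serre quotient of that of $\wt\Ga$-modules. By \cite[Th.~3.2]{Mi}, the category $D^b(\wt\La)$ is the quotient of $D^b(\wt\Ga)$ by the complexes whose cohomology is killed by $e$. A module killed by $e$ is filtered by modules over $\wt T/\wt Te\wt T$, and this ring has finite global dimension by (ii). So the kernel is generated by one object, and $D^b(\wt\La)$ is of finite type by Lemma \ref{ft}.

Multiplication $\wt O=O\otimes_{\kk_0}\kk\to\kk$ defines a rational point of the smooth $\kk$-scheme $\Spec\wt O$. Let $d$ be the dimension of this scheme. By (i), the derived fibres of $\wt\La$ and $e\wt Te$ at this point are $\La$ and $S$. We obtain a functor
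\[
-\Lot_{\wt O}\kk\colon D^b(\wt\La)\longrightarrow D^b(\La)
\]
whose image contains the classical generator $S$. It is isomorphic to $\RHom_{\wt O}(\kk,-)[d]$, so it has a left adjoint, namely restriction of scalars shifted by $[-d]$. Since $\cD$ is smooth, Lemma \ref{ft} applies once more.
\end{proof}

\subsection{Projective bimodules and separable algebras}
To apply Proposition \ref{wall} we must express projective $S$-bimodules through separable algebras. We use two classical facts about a field $F$ of characteristic $p$ (see \cite[Ch.~VII]{Al}, \cite{Ho}, \cite[Ch.~9]{GS}). First, the map $\Br F\to\Br Z$ is surjective for every finite purely inseparable extension $Z/F$. Second, for $a\in F^\times$ the classes split by $F(a^{1/p})$ are exactly those of the cyclic algebras $[c,a)$ with $c\in F$, and $[c,a)=[c^p,a)$.

\begin{lemma}\label{brauer}
Let $Z_1$ and $Z_2$ be finite purely inseparable extensions of a field $F$. If classes $\beta_i\in\Br Z_i$ agree over the compositum $Z_1Z_2$, then they are the restrictions of one class in $\Br F$.
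\end{lemma}

\begin{proof}
We use induction on $[Z_1:F]$; the case $Z_1=F$ is trivial. Choose a subfield $F'=F(a^{1/p})\subset Z_1$ of degree $p$ over $F$. The induction hypothesis for the extensions $Z_1$ and $Z_2F'$ of $F'$ gives a class in $\Br F'$ that restricts to $\beta_1$ and agrees with $\beta_2$ over $Z_2F'$. So we may assume that $Z_1=F'$. Subtracting a class from $\Br F$, we may also assume that $\beta_1=0$. Then $\beta_2$ is split by $Z_2(a^{1/p})$, so $\beta_2=[c,a)$ with $c\in Z_2$. Replacing $c$ by $c^{p^r}$ for a large $r$, we get $c\in F$. The class $[c,a)\in\Br F$ has the required restrictions.
\end{proof}

\begin{lemma}\label{factor}
Every indecomposable projective $S^e$-module $Q$ is isomorphic to $N\otimes_AM$, where $A$ is a separable algebra, $N$ is a finite dimensional $S$-$A$-bimodule, and $M$ is a finite dimensional $A$-$S$-bimodule.
\end{lemma}

\begin{proof}
The module $Q$ is an $S_1$-$S_2$-bimodule for two simple factors of $S$, possibly equal. Let $Z_i$ be the centre of $S_i$, let $n_i$ be the degree of $S_i$ over $Z_i$, and let $q_i$ be the inseparable degree of $Z_i/\kk$. Let $R$ be the local factor of $Z_1\otimes Z_2$ on which $Q$ is supported, and let $K$ be its residue field. Extension of scalars to an algebraic closure shows that $\dim R=q_1q_2[K:\kk]_s$, where $[K:\kk]_s$ is the separable degree.

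Let $m$ be the index of $[S_2]_K-[S_1]_K\in\Br K$. The module $Q$ is free over $R$, and $Q\otimes_RK$ is the simple module over a central simple $K$-algebra of degree $n_1n_2$ and index $m$. Hence
\[
\dim Q=n_1n_2\,m\,q_1q_2\,[K:\kk]_s.
\]

Choose a separable extension $K'/K$ of degree $m$ that splits $[S_2]_K-[S_1]_K$. Let $F$ be the separable closure of $\kk$ in $K'$, so that $[F:\kk]=m[K:\kk]_s$. The subfields $Z_i'=Z_iF$ are purely inseparable over $F$ of degrees $q_i$, and $Z_1'Z_2'=K'$. By Lemma \ref{brauer} there is a central simple $F$-algebra $A$, of degree $n$ say, such that $A\otimes_FZ_i'$ is Morita equivalent to $S_i\otimes_{Z_i}Z_i'$ over $Z_i'$ for $i=1,2$. These equivalences provide an $S_1$-$A$-bimodule $N$ of dimension $n_1n$ over $Z_1'$ and an $A$-$S_2$-bimodule $M$ of dimension $nn_2$ over $Z_2'$.

The algebra $A$ is separable over $\kk$. So $N\otimes_AM$ is a direct summand of $N\otimes M$, and therefore it is projective over $S^e$. The ring $Z_1\otimes Z_2$ acts on it through the local ring $Z_1'\otimes_FZ_2'$ with residue field $K'$. Thus it is supported on $R$, and it is a sum of copies of $Q$. Its dimension is
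\[
[F:\kk]\cdot\frac{(n_1nq_1)(nn_2q_2)}{n^2}=\dim Q.\qedhere
\]
\end{proof}

\begin{theorem}\label{embed}
If $\La$ is quasi-separable, then some category of separable type contains an object $E$ satisfying {\rm(\ref{real})}.
\end{theorem}

\begin{proof}
By Proposition \ref{db_ft}, the category $\cD=D^b(\La)$ is of finite type. Write each of the finitely many indecomposable projective $S^e$-modules as $Q_j=N_j\otimes_{A_j}M_j$, using Lemma \ref{factor}. Put
\[
A=\kk\times\prod_j(A_j\times A_j),\qquad V=S\oplus\bigoplus_j(N_j^*\oplus M_j).
\]
The $A$-$\La$-bimodule $V$ defines a functor $\iota\colon\Perf A\to\cD$, and $\iota(A)=V$ generates $\cD$. The functor $\iota^\circ\otimes\iota$ takes $A^e$ to $V^*\otimes V\in D^b(\La^e)$. Each $Q_j$ is cut out of $V^*\otimes V$ by an idempotent of $A^e$, namely by a separability idempotent of $A_j$ acting on $N_j\otimes M_j$. So the image of $K_0(A^e)$ contains all the classes $[Q_j]$.

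As $S^*\cong S$, duality preserves projective $S^e$-modules. By condition (b), the class $[\La^*]$ of the diagonal of $\cD$ is therefore a sum of classes $[Q_j]$. Proposition \ref{wall} gives a functor $\cC\to\cD$ with $\cC$ of separable type and with fully faithful restriction.

Let $E$ be the restriction to $\cC$ of the $\cD$-module represented by the injective $\La$-module $\La^*$. Then $\REnd(E)\cong\REnd_\La(\La^*)\cong\La$. The values of $E$ have the form $\RHom_\La(M,\La^*)\cong M^*$, so they have finite dimensional cohomology. Since $\cC$ is smooth, $E$ is perfect by (F1).
\end{proof}

\section{Geometric realizations of finite dimensional algebras}\label{sec_main}

\subsection{Auslander construction and algebras with separable semisimple part}
When $S$ is separable we can control the ranks. We follow the strategy of \cite{O3}, based on the constructions of Auslander \cite{Au} and Dlab--Ringel \cite{DR}, with Proposition \ref{step} as the inductive step.

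\begin{theorem}\label{separable}
Suppose that $S=\La/\rd$ is separable. Then there are a twisted tower $X$ and a fully faithful functor $\Phi\colon\Perf\La\to\Perf X$ that takes every finitely generated projective module $P$ to a vector bundle of rank $\dim P$.
\end{theorem}

\begin{proof}
Let $\Si_j$ be the simple $\La$-modules, let $P_j$ be their projective covers, and let $\ell_j$ be the Loewy length of $P_j$. Put $M_{j,l}=P_j/P_j\rd^l$ for $1\le l\le\ell_j$. Let $M$ be the sum of these modules, let $\Ga=\End_\La(M)$, and write $\wh N=\Hom_\La(M,N)$. The modules $\Pi_{j,l}=\wh M_{j,l}$ are the indecomposable projective $\Ga$-modules. Put
\[
\Theta_{j,l}=\wh{M_{j,l}\rd},\qquad \Delta_{j,l}=\Pi_{j,l}/\Theta_{j,l}\subset\wh\Si_j.
\]
The space $\Hom_\Ga(\Pi_{j',l'},\Delta_{j,l})$ consists of the maps $M_{j',l'}\to\Si_j$ that lift to $M_{j,l}$. A lift of a nonzero map is surjective, so
\begin{equation}\label{homs}
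\Hom_\Ga(\Pi_{j',l'},\Delta_{j,l})\cong
\begin{cases}\End_\La(\Si_j),&\text{if } j'=j \text{ and } l'\ge l,\\ 0,&\text{otherwise.}\end{cases}
\end{equation}

Every nonzero submodule of $\wh\Si_j$ equals $\Delta_{j,l}$, where $l$ is the least number for which it contains a nonzero map $M_{j,l}\to\Si_j$. Indeed, all maps $M_{j,l'}\to\Si_j$ with $l'\ge l$ factor through that one. Now let $N$ be a finite dimensional module with $N\rd^l=0$, and let $N_i/N_{i-1}\cong\Si_j$ be a step of a composition series. The projection $P_j\to\Si_j$ lifts to $N_i$, and the lift factors through $M_{j,\min(l,\ell_j)}$. So $\wh N_i/\wh N_{i-1}\cong\Delta_{j,l'}$ with $l'\le l$. We have proved the following.
\begin{itemize}
\item[($*$)] If $N\rd^l=0$, then $\wh N$ has a filtration with one quotient of the form $\Delta_{j,l'}$, $l'\le l$, for each composition factor $\Si_j$ of $N$.
\end{itemize}

In particular, $\Theta_{j,l}$ is filtered by modules $\Delta_{j',l'}$ with $l'<l$. By induction all $\Delta_{j,l}$ are perfect, and the subcategory $\cU_l\subset\Perf\Ga$ generated by the $\Pi_{j,l'}$ with $l'\le l$ is also generated by the $\Delta_{j,l'}$ with $l'\le l$. Put $\Delta_l=\bigoplus_j\Delta_{j,l}$. By (\ref{homs}) we have $\RHom(\cU_{l-1},\Delta_l)=0$, and hence
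\[
\REnd(\Delta_l)\cong\Hom\Big(\bigoplus_j\Pi_{j,l},\Delta_l\Big)\cong\prod_{j:\ \ell_j\ge l}\End_\La(\Si_j)=:A_l.
\]
This identification respects multiplication, as it comes from the action of $\End_\La(\Si_j)$ on $\wh\Si_j$. Thus $\cU_l=\langle\Perf A_l,\cU_{l-1}\rangle$, and the algebras $A_l$ are separable.

We construct, by induction on $l$, an embedding of $\cU_l$ into the category of perfect complexes on a twisted tower under which each $\Delta_{j,l'}$ goes to a vector bundle of rank $\dim\Si_j$. We start from $\cU_0=0$ and put $\Pi_{j,0}=0$. By (\ref{homs}), the natural map $\Pi_{j,l}\to\Pi_{j,l-1}$ induces an isomorphism on $\RHom(-,U)$ for all $U\in\cU_{l-1}$. So the left adjoint projection of $\Delta_{j,l}$ to $\cU_{l-1}$ is the cone of a map $\Theta_{j,l}\to\Pi_{j,l-1}$. By ($*$) and the induction hypothesis, both these modules go to vector bundles. The image of the cone therefore has no cohomology in positive degrees. Proposition \ref{step}, applied with the integers $m_j=\dim\Si_j/\dim\End_\La(\Si_j)$, completes the inductive step.

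We obtain a full embedding $G\colon\Perf\Ga\to\Perf X$. By ($*$), it takes $\wh N$ to a vector bundle of rank $\dim N$ for every finite dimensional module $N$. The $\Ga$-module $\wh\La$ is projective and has endomorphism algebra $\La$. Hence $-\Lot_\La\wh\La$ is a full embedding $\Perf\La\to\Perf\Ga$, and it takes a projective module $P$ to $\wh P$. Its composition with $G$ is the required functor.
\end{proof}

\subsection{Geometric realizations of arbitrary algebras}

\begin{proposition}\label{necessary}
If a perfect complex $E$ on a smooth proper $\kk$-scheme $X$ satisfies {\rm(\ref{real})}, then $\La$ is quasi-separable.
\end{proposition}

\begin{proof}
Let $R$ be the DG endomorphism algebra of an injective resolution $I$ of $E$. The maps $R\leftarrow\tau_{\le0}R\to\La$ are quasi-isomorphisms. Replacing $E$ by $\La\Lot_{\tau_{\le0}R}I$, we may assume that $E$ is a complex of $\La\otimes\cO_X$-modules and that $\La\cong\RHom_X(E,E)$ in $D^b(\La^e)$. Filter the cohomology sheaves of $E$ by powers of $\rd$. This shows that $E$ is obtained by finitely many shifts and cones from coherent $S\otimes\cO_X$-modules. It therefore suffices to prove that $\RHom_X(\cF,\cF')$ is perfect over $S^e$ for any two such modules $\cF$ and $\cF'$.

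Let $Z$ be the centre of $S$. The scheme $X\times\Spec Z$ is regular because $X$ is smooth, and $S\otimes\cO_X$ is an Azumaya algebra on it. So locally $\cF$ and $\cF'$ have finite resolutions by finitely generated projective $S\otimes\cO_X$-modules. The sheaf
\[
\cH om_{\cO_X}(S\otimes\cO_X,S\otimes\cO_X)\cong S\otimes S^*\otimes\cO_X
\]
is flat over $S^e$. Using a finite affine cover, we see that $\RHom_X(\cF,\cF')$ has finite Tor-dimension over $S^e$. Its cohomology is finite dimensional because $X$ is proper. Hence it is quasi-isomorphic to a bounded complex of finitely generated projective $S^e$-modules.
\end{proof}

\begin{theorem}\label{main}
Let $\La$ be a finite dimensional algebra over an arbitrary field $\kk$. The following conditions are equivalent:
\begin{itemize}
\item[1)] the algebra $\La$ is quasi-separable;
\item[2)] there is a perfect complex $E$ on a smooth proper $\kk$-scheme such that $\End(E)\cong\La$ and $\Hom(E,E[i])=0$ for all $i\ne0$;
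\item[3)] there are a smooth projective $\kk$-scheme $X$, which becomes a tower of projective bundles over $\kk^s$, and a fully faithful functor $\Phi\colon\Perf\La\to\Perf X$ that takes finitely generated projective modules to vector bundles.
\end{itemize}
If $\La/\rd$ is separable, then these conditions hold, and $\Phi$ can be chosen so that $\rk\Phi(P)=\dim_\kk P$ for every finitely generated projective module $P$.
\end{theorem}

\begin{proof}
Condition 3) implies 2) with $E=\Phi(\La)$, and 2) implies 1) by Proposition \ref{necessary}. Assume 1). Theorem \ref{embed} and Corollary \ref{sep_tower} give a perfect complex on a twisted tower that satisfies (\ref{real}). Proposition \ref{straight} replaces it by a vector bundle $\cE$ on another twisted tower. The functor $\Phi=-\Lot_\La\cE$ is fully faithful, and it takes projective modules to direct summands of sums of copies of $\cE$. This proves 3). The last assertion is Theorem \ref{separable}.
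\end{proof}

\begin{corollary}
Over a perfect field, every finite dimensional algebra $\La$ is the endomorphism algebra of a vector bundle of rank $\dim\La$, without higher self-extensions, on a twisted tower.
\end{corollary}

Theorem \ref{main} and Proposition \ref{examples} also give the following.

\begin{corollary}
Let $\operatorname{char}\kk=p>0$ and $a\in\kk\setminus\kk^p$, and let $\La=\kk[t]/(t^p-a)^n$. If $p$ divides $n$, then $\La$ is the endomorphism algebra of a vector bundle without higher self-extensions on a twisted tower. Otherwise no perfect complex on a smooth proper $\kk$-scheme satisfies {\rm(\ref{real})}.
\end{corollary}

These algebras show that in the assertion about ranks separability cannot be weakened to quasi-separability.

\begin{proposition}\label{rank_fails}
Let $\La=\kk[t]/(t^p-a)^n$ be as above, and let $\cE$ be a vector bundle on a twisted tower $X$ with $\End(\cE)\cong\La$. Then $\rk\cE>\dim\La$.
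\end{proposition}

\begin{proof}
We may assume that $\kk=\kk^s$, so that $X$ is a tower of projective bundles. Put $f=t^p-a$ and $L=\kk[t]/(f)$. The polynomial $f$ remains irreducible over the purely transcendental extension $K=\kk(X)$. Since $f^{n-1}$ acts nontrivially on the generic fibre of $\cE$, this fibre has a direct summand $K[t]/(f^n)$. Thus $\rk\cE\ge\dim\La$.

Suppose that equality holds. Then $\cF=\ker(f\colon\cE\to\cE)$ is a reflexive sheaf of rank $p$ with an action of $L$. It is the direct image of a reflexive sheaf of rank one on the regular scheme $X_L$, that is, of a line bundle. Every line bundle on the tower $X_L$ comes from $X$, so $\cF\cong\cL^{\oplus p}$ for a line bundle $\cL$ on $X$. The space $\Hom(\cE,\cF)$ is the annihilator of $f$ in $\La$, and it has dimension $p$. Hence $\Hom(\cE,\cL)$ is a $\La$-module of dimension one. This is impossible, because the only simple $\La$-module is $L$.
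\end{proof}

\end{document}
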